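# Centralized Marketplaces against Arbitrary Decentralized Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** I study a profit-maximizing marketplace whose customers can leave for a decentralized market. That market has a general matching technology and an arbitrary trading protocol, and the distribution of valuations need not be regular. I find the optimal mechanism of a designer who does not know the protocol, and a formula for her profit. The mechanism attracts every agent under every protocol, and it is profitable unless the technology can support Walrasian trade. With pairwise random matching, the double auction is the toughest competitor, and the same mechanism is optimal against it. If agents are matched with probability $p$, the marketplace keeps at least $1-5p/6$ of its monopoly profit under every regular distribution. I also determine worst-case welfare over all distributions for every $p$. At $p=1$, the marketplace alone guarantees no positive fraction of the first-best gains from trade, and the decentralized market alone guarantees one half. Competition between them guarantees $1/(1+e^{-\arctan 2}/\sqrt5)\approx0.871$. These bounds are sharp.

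## 1 Introduction

An exchange or an online marketplace writes its own rules, but not the rules by which people trade elsewhere. Those who turn it down may haggle, post prices, run small auctions or hire a broker. If one arrangement serves them badly, they can adopt another. What they cannot easily change is how hard it is to find each other.

Take a platform for used farm equipment. It may know roughly how many counterparties a farmer can reach without it. It is much less likely to know what farmers learn about each other, or how they settle on a price. A theory of competition between the two markets is most useful if it needs only the first kind of information.

Idem (2021) asks whether a marketplace would monopolize trade, and how decentralized trade affects profit and welfare. That paper answers these questions for pairwise matching with complete-information Nash bargaining, regular distributions and deterministic mechanisms. The marketplace posts a bid and an ask, intermediate types search, and profit is $1-p/2$ times the monopoly profit, where $p$ is the matching probability. Bargaining under private information is treated for one protocol, the uniform distribution and bid-ask mechanisms.

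I take up the same questions without fixing the protocol, for general matching technologies and distributions, and with lotteries allowed. There are three main findings.

First, a mechanism withstands every protocol exactly when its tariff would earn no profit on any pattern of trades that the decentralized market could produce. Decentralized trade therefore works like a price cap. I solve the designer's problem under this cap, and show that against one particular protocol she can do no better even if she knows it. With pairwise matching, that protocol is the double auction. Her profit is positive whenever the technology falls short of Walrasian trade.

Second, she can monopolize trade. If the decentralized outcome is incentive compatible, she gains nothing from leaving it a share of the market. Against the double auction, coexistence can still be optimal. However, leaving an interval of types to search is optimal only if the density is constant on that interval, so the uniform example is exceptional.

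Third, the threat of decentralized trade makes the marketplace nearly efficient. If every searcher can meet just one random partner, the optimal marketplace realizes more than 87 percent of the first-best gains from trade, whatever the distribution. I find the exact guarantee for each $p$. For $p\le 0.827$ it equals $p$, twice the guarantee of search alone.

Section 2 solves the problem of a single marketplace under a price cap. Section 3 adds the decentralized market and contains the main results. Section 4 considers entry by a rival designer. Longer proofs are in the Appendix.

### 1.1 Literature Review

The economy and the market choice game are adapted from Idem (2021). Intermediaries who post bid and ask prices next to a search market appear earlier in Gehrig (1993), Rust and Hall (2003) and Miao (2006). Bielagk, Horst and Moreno-Bromberg (2016) study a screening dealer who competes with a crossing network. Jullien (2000) treats exogenous type-dependent outside options. In these papers the outside institution is given.

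Neeman and Vulkan (2010) show that negotiated trade can unravel in favor of a centralized market. Glosten (1994) shows that a competitive limit order book withstands entry by other exchanges. Neither studies the optimal mechanism of a monopolist. Peivandi and Vohra (2021) allow general blocking mechanisms and find that centralized markets fragment except in special cases. I also leave the outside rules unrestricted, but in a large market where deviators remain subject to matching frictions. Any friction then suffices for a stable and profitable marketplace.

Hajiaghayi et al. (2024) study gains from trade under a profit-maximizing broker who faces no competition. Constant guarantees there require restrictions on the distributions. Here the outside market takes the place of those restrictions.

Several tools are borrowed. Pricing each marginal unit separately is the demand-profile method (Wilson, 1993), and its interpretation follows Bulow and Roberts (1989). Armstrong, Cowan and Vickers (1995) study nonlinear pricing under regulatory caps. Lemma 3.1 is a reduced-form argument in the manner of Border (1991) and Hart and Reny (2015). The double auction bids are those of Cramton, Gibbons and Klemperer (1987), written in quantiles so that the support may have gaps.

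## 2 Single Market

### 2.1 Setup

There is a unit mass of agents. Each owns one unit of a good and can use up to two. His value per unit, $\theta$, is private. Its distribution function $F$ is continuous and strictly increasing on $[0,1]$, with $F(0)=0$ and $F(1)=1$. I also write $F$ for the corresponding measure, and $m$ for the median.

The distribution is *regular* if it has a continuous positive density $f$ and both $\mathcal V=\theta-(1-F)/f$ and $\mathcal C=\theta+F/f$ are nondecreasing. Regularity is assumed only where stated.

A contract $(z,t)$ consists of an expected net purchase $z\in[-1,1]$ and an expected payment $t$. It is worth $\theta z-t$. A *mechanism* is an incentive compatible assignment of contracts $(q(\theta),t(\theta))$ with utility $U(\theta)=\theta q(\theta)-t(\theta)\ge0$. Not trading anywhere counts as taking the contract $(0,0)$. The mechanism is *feasible* if $\int q\,dF\le0$, and its profit is $\int t\,dF$.

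### 2.2 Analysis

The *tariff* of an incentive compatible assignment is
$$T(z)=\max_{\theta\in[0,1]}\,[\theta z-U(\theta)],\qquad z\in[-1,1].$$
It is convex, and
$$U(\theta)+T(z)\ge\theta z,\qquad T(q(\theta))=t(\theta).\tag{1}$$
The marginal price $x(z)=T'(z)\in[0,1]$ exists for almost every $z$. By (1), $\theta$ is a subgradient of $T$ at $q(\theta)$. So wherever $x(z)$ exists,
$$q(\theta)>z\ \text{ if }\theta>x(z),\qquad q(\theta)<z\ \text{ if }\theta<x(z).\tag{2}$$
Conversely, any convex $T$ with slopes in $[0,1]$ is the tariff of the assignment in which agents choose their best $z$ and pay $T(z)$.

A *trade distribution* is a distribution function $K$ on $[-1,1]$ with mean zero.

**Lemma 2.1.** *For every incentive compatible assignment, trade distribution $K$ and number $\lambda$,*
$$\int t\,dF=\int T\,dK+\lambda\int q\,dF+\int_{-1}^1\big(x(z)-\lambda\big)\big(K(z)-F(x(z))\big)\,dz.$$

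*Proof.* By (2), the distribution function $J$ of $q(\theta)$ equals $F(x(z))$ almost everywhere. For Lipschitz $h$, integration by parts gives $\int h\,dJ-\int h\,dK=\int h'(K-J)\,dz$. Take $h(z)=T(z)-\lambda z$. ∎

Define
$$\psi_\lambda(k)=\max_{x\in[0,1]}(x-\lambda)(k-F(x)).$$
For a nonempty, convex, weakly compact set $\mathcal K$ of trade distributions, let
$$\Pi^*=\min_{K\in\mathcal K}\ \min_{\lambda\in[0,1]}\ \int_{-1}^1\psi_\lambda(K(z))\,dz.\tag{3}$$
Fix any minimizer $(K^*,\lambda^*)$. Call a mechanism *stable* if
$$\int T\,dK\le0\quad\text{for all }K\in\mathcal K.$$
Sections 3 and 4 justify the name.

**Theorem 2.1.** *The largest profit of a feasible stable mechanism is $\Pi^*$, and $0<\lambda^*<1$. A feasible mechanism with $\int T\,dK^*\le0$ earns at most $\Pi^*$. If it earns $\Pi^*$, then $\int q\,dF=0$, $\int T\,dK^*=0$, and*
$$x(z)\in\arg\max_{x\in[0,1]}\,(x-\lambda^*)\big(K^*(z)-F(x)\big)\quad\text{for almost every }z.\tag{4}$$

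The proof is in Appendix A.1. I call a feasible stable mechanism with profit $\Pi^*$ *optimal*.

### 2.3 The Simple Economics of a Capped Marketplace

Think of a net purchase as a stack of thin layers indexed by $z$. At marginal price $x$, a mass $1-F(x)$ of agents wants layer $z$. The cap acts like a fringe that supplies $1-K(z)$ of that layer. The designer is a monopolist on the residual demand $K(z)-F(x)$, or a monopsonist if it is negative. The shadow value of the good is $\lambda$.

If $\mathcal K$ contains only the point mass at zero, stability says $T(0)\le0$, which is individual rationality. The monopoly profit is therefore
$$\Pi^M=\min_\lambda\,[\psi_\lambda(0)+\psi_\lambda(1)].$$
The two terms correspond to a bid price and an ask price.

## 3 Decentralized Market

The designer now announces a mechanism, and each agent either joins it or searches. I separate what searchers can physically do from the rules by which they do it.

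### 3.1 Matching Technologies

A *technology* is a set $\mathcal K$ as in Section 2.2. It lists the distributions of expected net purchases that can be arranged among searchers. This description assumes constant returns to scale, and that physical opportunities to trade do not depend on valuations. Convexity says that the market can be split into submarkets. In the examples below, $\mathcal K$ is the closed convex hull of the attainable distributions.

*Groups.* With probability $p\in(0,1]$, a searcher is placed in a random group of $n$ searchers, where $n$ is even. Goods move only within groups. The case $n=2$ is the *pairwise matching* of Idem (2021).

*Repeated search.* Searchers meet random partners at Poisson rate $\mu$, discount at rate $\delta$, and leave after one trade. Purchases and payments are measured in discounted terms.

For groups, let $K_{n,p}$ be the trade distribution that results when the upper half of each group buys from the lower half. In particular, $K_{2,p}$ is uniform on $[-p,p]$.

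**Lemma 3.1.** *With groups, a mechanism is stable if and only if $\int T\,dK_{n,p}\le0$. One can take $K^*=K_{n,p}$, and*
$$\Pi^*=\min_\lambda\Big\{(1-p)\big[\psi_\lambda(0)+\psi_\lambda(1)\big]+2p\,\mathbb E\,\psi_\lambda(M)\Big\},\qquad M\sim\mathrm{Beta}\big(\tfrac n2,\tfrac n2\big).\tag{5}$$

The proof is in Appendix A.2.

### 3.2 Payoffs from Search

A *population* of searchers is a nonzero measure $\nu\le F$. Its *composition* $G$ is $\nu$ normalized to have mass one. An *outcome* for $\nu$ is a bounded measurable assignment of contracts $(y(\theta),\tau(\theta))$, $\theta\in[0,1]$, with two properties:

- the distribution of $y$ under $G$ belongs to $\mathcal K$;
- there is no outside subsidy, that is, $\int\tau\,dG\ge0$.

The payoff from search is $u(\theta)=\theta y(\theta)-\tau(\theta)$.

A *protocol* assigns a nonempty set of outcomes to each population. It need not be efficient, continuous or incentive compatible. Nash bargaining with observed valuations is one example.

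**Definition 3.1.** Given a mechanism and a protocol, an *equilibrium* is one of the following.

1. A population $\nu$ and one of its outcomes, such that $u\ge U$ holds $\nu$-almost everywhere and $u\le U$ holds $(F-\nu)$-almost everywhere.
2. The empty decentralized market $\nu=0$, provided that no population has an outcome with $u>U$ for almost all of its members.

The equilibrium is *feasible* if $\int q\,d(F-\nu)\le0$, and its profit is $\int t\,d(F-\nu)$.

The proviso in the second case rules out a market that is empty only through a coordination failure. It replaces Idem's deviations by pairs: here a deviating group has positive mass and must still use the technology. The designer honors her menu whoever comes, and feasibility is required in equilibrium.

### 3.3 An Obedience Principle

**Proposition 3.1.** *If a mechanism is stable, then $\nu=0$ is an equilibrium under every protocol. If all payments are lowered by any $\varepsilon>0$, it is the only equilibrium.*

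*Proof.* Take any outcome, with trade distribution $K$. By (1),
$$\int u\,dG\le\int\theta y\,dG\le\int U\,dG+\int T\,dK\le\int U\,dG.\tag{6}$$
So no population can have $u>U$ for almost all its members. In particular, none can have $u\ge U+\varepsilon$. ∎

Profitable monopolization does not require lotteries. With pairwise matching, choose $s\in(p/4,1/2)$, bid $\underline\theta=F^{-1}(s)$, ask $\overline\theta=F^{-1}(1-s)$, and pay every participant $p(\overline\theta-\underline\theta)/4$. Then $\int T\,dK_{2,p}=0$, and the profit is $(\overline\theta-\underline\theta)(s-p/4)>0$.

### 3.4 Designing the Mechanism

The designer might hope to do better by accommodating the decentralized market, or by manipulating its composition. The following protocol defeats such attempts.

For $K\in\mathcal K$, the *$K$-auction* assigns to each population all outcomes that are incentive compatible, have $\int\tau\,dG=0$, and have trade distribution $K$. Such outcomes exist: set $y=K^{-1}(G(\theta))$, use the envelope payments, and rebate the revenue equally. They are individually rational, since imitating a random searcher yields zero. In words, the available trading opportunities are auctioned among the searchers.

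**Theorem 3.1.** *For every distribution $F$ and technology $\mathcal K$:*

1. *An optimal mechanism has a feasible equilibrium with profit $\Pi^*$ under every protocol. With an $\varepsilon$ rebate, it earns $\Pi^*-\varepsilon$ in the unique equilibrium under every protocol.*
2. *Under the $K^*$-auction, no feasible equilibrium of any mechanism has profit above $\Pi^*$.*
3. *$\Pi^*>0$ if and only if $\mathcal K$ does not contain the Walrasian trade distribution, which puts mass $1/2$ on each of $-1$ and $1$.*

The proof is in Appendix A.3. Thus $\Pi^*$ is both the most the designer can guarantee without knowing the protocol and her best profit against the toughest protocol.

The idea behind part 2 is to merge the two markets into one menu. Searchers' payments sum to zero, so the merged menu obeys the cap at $K^*$, and it earns exactly what the designer earns.

### 3.5 The Double Auction

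In the double auction, two matched agents bid. The higher bidder buys from the other at the average of the bids. For a composition $G$, let an agent of rank $s=G(\theta)$ bid
$$\beta(s)=\int_0^1 2r\,G^{-1}\!\big(\tfrac12+r(s-\tfrac12)\big)\,dr.$$

**Proposition 3.2.** *With pairwise matching, these bids form an equilibrium of the double auction for every $G$, even if its support has gaps. Against the resulting protocol, the highest profit over all mechanisms and feasible equilibria is $\Pi^*$. Every equilibrium that attains it gives almost all agents the contracts of some optimal mechanism.*

The proof is in Appendix A.4. Statements below about optimal mechanisms therefore also describe a designer who knows that she faces the double auction.

### 3.6 Profit of the Marketplace

**Theorem 3.2.** *With pairwise matching, $\Pi^*\ge(1-p)\Pi^M$ for every $F$, and*
$$\Pi^*\ge\Big(1-\frac{5p}{6}\Big)\Pi^M$$
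*for every regular $F$. Neither constant can be improved for any $p$.*

The proof is in Appendix A.5. Unlike in Idem's Nash bargaining model, the ratio depends on the distribution.

**Remark 3.1.** For uniform $F$, $\psi_\lambda(k)=(k-\lambda)^2/4$, and (5) gives the ratio $1-2p/3$. Idem (2021) reports $1-5p/6$ for this case, because the last display of that derivation has $p/6$ where $p/3$ is correct. The agreement of that number with the worst case above is a coincidence.

The formula also gives the rate at which profit disappears with frictions.

**Corollary 3.1.** *With groups of size $n$, $p=1$, and a density between positive constants $\underline f$ and $\overline f$,*
$$\frac1{8(n+1)\overline f}\le\Pi^*\le\frac1{8(n+1)\underline f}.$$
*With repeated search and any $F$,*
$$\frac{\delta}{\mu+\delta}\,\Pi^M\le\Pi^*\le\frac{\delta}{\mu+2\delta}.$$

*Proof.* In the first case, $\psi_\lambda(k)$ lies between $(k-F(\lambda))^2/(4\overline f)$ and $(k-F(\lambda))^2/(4\underline f)$. Apply (5) with $\operatorname{Var}M=1/(4(n+1))$.

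In the second case, nobody trades before his first meeting, so $|y|\le\mu/(\mu+\delta)$. The layers outside this range give the lower bound. A posted price at the searchers' median yields $y=\pm\mu/(\mu+2\delta)$ with equal probabilities. Insert this distribution and $\lambda=m$ in (3), and use $\psi_m(1/2)=0$ and $\psi_m(0)+\psi_m(1)\le1/2$. ∎

### 3.7 Thickness of the Marketplace

Suppose an equilibrium has $\nu\ne0$ and an incentive compatible outcome. Its *combined mechanism* gives each type the better of his two contracts.

**Proposition 3.3.** *Suppose the protocol depends only on the composition, and take a feasible equilibrium with $\nu\neq0$ and an incentive compatible outcome.*

1. *For every $\alpha\in(0,1]$, the combined mechanism has a feasible equilibrium with population $\alpha\nu$, the same utilities, and at least the same profit.*

*Now consider pairwise matching with the double auction, and let $F$ have a positive Lipschitz density.*

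2. *Every optimal mechanism also has a feasible equilibrium with profit $\Pi^*$ in which both markets are active.*
3. *If the searchers in a profit-maximizing equilibrium are exactly the types in a nondegenerate interval, then that interval has mass $1/2$ and $f$ is constant on it.*

The proof is in Appendix A.6. When bargaining respects private information, the marketplace can copy whatever searchers do. It can then shrink the decentralized market as far as it likes at no cost. This argument fails under Nash bargaining, where partners use information that the designer lacks.

### 3.8 Welfare Comparisons

Let $W=\int\theta q\,dF$ be the gains from trade of an optimal mechanism. The first-best gains are $W^{FB}=\int|\theta-m|\,dF$. Let $W^d$ be the largest gains from trade of any outcome when everyone searches. Applying (6) with $G=F$ gives the following comparison.

**Corollary 3.2.** *For every distribution and technology, the traders' surplus $\int U\,dF$ is at least $W^d$. Hence $W\ge W^d+\Pi^*$.*

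With pairwise matching, much more is true. Let $p_0=1/(1+e^{-\pi/2})\approx0.8279$. For $a\in[\arctan2,\pi/2]$, define
$$A(a)=1+e^{-a}(\sin a-\cos a),\qquad B(a)=1+\frac{e^{-a}\cos^2a}{\sin a-\cos a}.$$
On this interval $A$ increases and $B$ decreases, and $B/A$ falls from $1$ to $p_0$. Set
$$\rho(p)=\begin{cases}p&\text{if }p\le p_0,\\[2pt] 1/A(a),\ \text{ where }B(a)/A(a)=p,&\text{if }p>p_0.\end{cases}$$

**Theorem 3.3.** *With pairwise matching, every optimal mechanism under every distribution satisfies*
$$W\ge\rho(p)\,W^{FB}.$$
*The constant cannot be improved for any $p$. In particular, the exact guarantee at $p=1$ is*
$$\rho(1)=\frac1{1+e^{-\arctan2}/\sqrt5}=0.8712\ldots$$

The proof is in Appendix A.7. Neither market comes close alone. The monopoly marketplace has guarantee zero, as an example in that proof shows. For search alone, $W^d=p\int F(1-F)\,d\theta$ and $W^{FB}=\int\min\{F,1-F\}\,d\theta$, so the exact guarantee is $p/2$.

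The two institutions fail on different distributions. Random matching does worst when valuations are concentrated near two points, because half of all meetings are then wasted. A monopolist serves almost everyone in that case. The monopolist does worst when the tails are heavy, because she excludes agents with large gains from trade. Those agents would trade in nearly every meeting, so stability forces her to serve them with probability close to $p$.

## 4 Multiple Designers

Suppose a rival designer can use the technology $\mathcal K$ but cannot observe valuations. She can *enter* if there are a population $\nu$ and an incentive compatible outcome such that:

- $u\ge U$ holds $\nu$-almost everywhere and $u\le U$ holds $(F-\nu)$-almost everywhere;
- her profit $\int\tau\,d\nu$ is positive.

She thus has to accept the customers her own menu attracts. This notion of blocking is in the spirit of Peivandi and Vohra (2021).

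**Proposition 4.1.** *A mechanism prevents entry if and only if it is stable.*

The proof is in Appendix A.8. The incumbent gets no protection from the rival's lack of information. The largest profit of a feasible mechanism that prevents entry is again $\Pi^*$. It is zero against a frictionless rival and positive against any other.

## A Appendix

A convex function on an interval is differentiable outside a countable set. Such sets are null for $F$ and for every composition $G$. I use this without further comment.

### A.1 Optimal Marketplace under a Cap

*Proof of Theorem 2.1.* Let $\mathcal U$ be the set of convex 1-Lipschitz functions on $[0,1]$ that vanish at $0$. It is convex and compact in the uniform norm. Each $U\in\mathcal U$ is the utility of an incentive compatible assignment with $q=U'$ almost everywhere. Write $T_U$ for its tariff, and put
$$L(U;K,\lambda)=\int\big[(\theta-\lambda)U'(\theta)-U(\theta)\big]dF-\int T_U\,dK.$$

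This function is concave in $U$, because $T_U(z)$ is a maximum of affine functions of $U$. It is continuous in $U$, because uniform convergence of convex functions implies convergence of derivatives outside a countable set. It is affine and continuous in $(K,\lambda)$.

By Lemma 2.1, $L=\int(x-\lambda)(K-F(x))\,dz$. The integrand has increasing differences in $x$ and $K(z)$, so its smallest maximizer is nondecreasing in $z$ and is the slope of a tariff. Hence
$$\max_U L(U;K,\lambda)=\int\psi_\lambda(K(z))\,dz.$$
This is lower semicontinuous in $(K,\lambda)$, so the minimum in (3) is attained.

The minimax theorem for separately continuous concave-convex functions on compact convex sets (Sion, 1958) gives $U^*$ with $L(U^*;K,\lambda)\ge\Pi^*$ for all $(K,\lambda)$. Since $L(U^*;K^*,\lambda^*)\le\Pi^*$, the marginal prices of $U^*$ satisfy (4), and $(K^*,\lambda^*)$ minimizes $L(U^*;\cdot,\cdot)$.

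Let $D=\int (U^*)'\,dF=\int(K^*-F(x))\,dz$. The coefficient of $\lambda$ in $L$ is $-D$.

Suppose $\lambda^*=1$. Then (4) gives $F(x(z))\ge K^*(z)$, strictly when $K^*(z)<1$. Since $K^*$ has mean zero, $K^*(z)<1$ for all $z<0$. Thus $D<0$, and minimization over $\lambda$ forces $\lambda^*=0$, a contradiction. The case $\lambda^*=0$ is symmetric. So $\lambda^*$ is interior and $D=0$.

Add the constant $\max_K\int T_{U^*}dK$ to $U^*$. The resulting assignment obeys the cap and clears the market. Its profit is $\min_KL(U^*;K,\lambda^*)=\Pi^*$. It is individually rational, since (1) and Jensen's inequality give $U\ge-T(0)\ge-\int T\,dK\ge0$.

Finally, apply Lemma 2.1 at $(K^*,\lambda^*)$ to any feasible mechanism with $\int T\,dK^*\le0$. The three terms on the right are at most $0$, $0$ and $\Pi^*$. This gives the upper bound and, as $\lambda^*>0$, the conditions for equality. ∎

### A.2 Trade in Groups

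*Proof of Lemma 3.1.* Under the sorted rule, a matched agent buys when his rank exceeds the median of the other $n-1$ ranks, and sells otherwise. That median has the distribution of $M$. So the expected net purchase at rank $s$ is
$$Y(s)=p\big(2\Pr(M\le s)-1\big).$$

Consider any trading rule and a set $E$ of types with $G(E)=e$. A group with $N$ members from $E$ can give them at most $\min\{N,n-N\}$ units on net. The sorted rule attains this bound for the highest share $e$ of types. Thus
$$\int_Ey\,dG\le\int_{1-e}^1Y(s)\,ds.$$
Choose $E$ to be a share $e$ with the largest values of $y$. Both $y$ and $Y$ have mean zero, so $Y$ majorizes $y$. By the Hardy–Littlewood–Pólya inequality, $\int T\,dK\le\int T\,dK_{n,p}$ for every continuous convex $T$. This passes to the closed convex hull.

Therefore $\mathcal K$ and $\{K_{n,p}\}$ define the same stable mechanisms. By Theorem 2.1 they give the same value of (3). For $z$ uniform on $[-p,p]$, the variable $K_{n,p}(z)=Y^{-1}(z)$ has the distribution of $M$. Outside this interval $K_{n,p}$ is $0$ or $1$. This gives (5). ∎

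### A.3 The Toughest Protocol

*Proof of Theorem 3.1.* Part 1 follows from Theorem 2.1 and Proposition 3.1.

For part 2, write $K=K^*$ and fix a feasible equilibrium. By Theorem 2.1, it suffices to find a feasible mechanism with the same profit whose tariff has a nonpositive integral against $K$.

*Case 1: $\nu\ne0$.* The combined mechanism is incentive compatible, with utility $V=\max\{U,u\}\ge0$. Almost every agent's equilibrium contract defines a supporting line of $V$ at his type. It therefore equals his contract in the combined mechanism wherever $V$ is differentiable.

Searchers' net purchases and payments both sum to zero. So the combined mechanism is feasible and has the equilibrium profit. By (1), its tariff satisfies $\int T_V\,dK=\int\tau\,dG=0$.

*Case 2: $\nu=0$.* Suppose $\int T\,dK>0$. I construct a group that gains by leaving. Extend $x$ to a nondecreasing function from $[-1,1]$ to $[0,1]$. For $s\in(0,1)$ and small $\varepsilon>0$, let
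$$z_s=\min\{z:K(z)\ge s\},\qquad \theta_s=F^{-1}\big((1-\varepsilon)F(x(z_s))+\varepsilon s\big).$$
Let $G$ be the distribution of $\theta_s$ for uniform $s$. For $s'>s$ we have $F(\theta_{s'})-F(\theta_s)\ge\varepsilon(s'-s)$. Hence $\varepsilon G\le F$, so $\varepsilon G$ is a population.

Define a convex tariff $S$ by
$$S'(z)=F^{-1}\big((1-\varepsilon)F(x(z))+\varepsilon K(z)\big),\qquad\int S\,dK=0.$$
Then $S'\le\theta_s$ to the left of $z_s$ and $S'\ge\theta_s$ to the right. So $z_s$ is a best choice for type $\theta_s$. Optimal choices from $S$ thus form an outcome of the $K$-auction for the population $\varepsilon G$.

As $\varepsilon\to0$, uniform continuity of $F^{-1}$ gives $S'\to x$ uniformly. Hence $S\to T-\int T\,dK$ uniformly. For small $\varepsilon$, we have $S<T$ everywhere and so $u>U$ everywhere. This contradicts Definition 3.1.

For part 3, note that $\psi_\lambda(k)>0$ unless $k=F(\lambda)$: take $x$ strictly between $\lambda$ and $F^{-1}(k)$. So $\Pi^*=0$ requires $K^*$ to be constant on $(-1,1)$. Mean zero makes that constant $1/2$, which is the Walrasian distribution. Conversely, that distribution and $\lambda=m$ give the value zero in (3). ∎

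### A.4 Double Auction

*Proof of Proposition 3.2.* Since $G$ is atomless, $G^{-1}$ and $\beta$ are strictly increasing. A change of variables gives
$$(s-\tfrac12)^2\beta(s)=\int_{1/2}^s2(r-\tfrac12)G^{-1}(r)\,dr.$$
So $\beta$ is locally Lipschitz away from $1/2$, and $(s-\frac12)\beta'+2\beta=2G^{-1}$ almost everywhere.

Conditional on a match, a bid $b$ that beats a fraction $s$ of rival bids yields net purchase $2s-1$ and net payment
$$\tfrac12\Big[(2s-1)b+\int_0^s\beta-\int_s^1\beta\Big].$$
Bids outside $[\beta(0),\beta(1)]$ are worse than the nearest endpoint. All bids with $s=1/2$ give the same payoff, so a jump of $\beta$ there does not matter.

An agent therefore effectively chooses $s$ and bids $\beta(s)$. His payment is continuous in $s$, with derivative $(s-\frac12)\beta'+2\beta=2G^{-1}(s)$. His payoff has derivative $2(\theta-G^{-1}(s))$, so $s=G(\theta)$ is optimal for every $\theta\in[0,1]$. The outcome has $y=p(2G-1)$ and is an outcome of the $K_{2,p}$-auction.

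Now take any outcome of the $K_{2,p}$-auction, with tariff $S$. By (2),
$$G(S'(z))=K_{2,p}(z)\ \text{ for almost every }z\in(-p,p),\qquad\int S\,dK_{2,p}=0.\tag{7}$$
The function $G$ is flat at only countably many levels, so (7) determines $S$ on $[-p,p]$. All these outcomes thus give $G$-almost every type the same payoff, $\max_{|z|\le p}[\theta z-S(z)]$.

Consequently both cases of Appendix A.3 apply to the double auction. They give a feasible mechanism with the equilibrium contracts and profit. It is stable by Lemma 3.1, so its profit is at most $\Pi^*$, with equality only if it is optimal. The value $\Pi^*$ is attained by Theorem 3.1(1). ∎

### A.5 Profit Bounds

*Proof of Theorem 3.2.* For $n=2$, the variable $M$ in (5) is uniform. The first bound follows from $\psi_\lambda\ge0$.

Let $F$ be regular, and put $R(s)=s[F^{-1}(1-s)-F^{-1}(s)]$ on $[0,1/2]$. Then
$$R'(s)=\mathcal V(F^{-1}(1-s))-\mathcal C(F^{-1}(s)),$$
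so $R$ is concave. It has an interior maximizer $s^*$, at which the two terms have a common value $\bar\lambda\in(0,1)$. By regularity, the prices $F^{-1}(s^*)$ and $F^{-1}(1-s^*)$ attain $\psi_{\bar\lambda}(0)$ and $\psi_{\bar\lambda}(1)$. Thus $\Pi^M\le R(s^*)$. Equality holds because these prices earn $R(s^*)$.

Fix any $\lambda$ and $k<1/2$. Trying the prices $F^{-1}(s)$ and $F^{-1}(1-s)$ gives
$$\psi_\lambda(k)+\psi_\lambda(1-k)\ge R(s)(1-k/s).$$
Take $s=\max\{s^*,\sqrt{k/2}\}$. Then $1-k/s\ge1-\sqrt{2k}$. Also $R(s)\ge(1-\sqrt{2k})\Pi^M$. This is clear if $s=s^*$, and otherwise concavity and $R(1/2)=0$ give $R(s)\ge(1-2s)\Pi^M$. Hence
$$2\int_0^1\psi_\lambda(k)\,dk\ge2\Pi^M\int_0^{1/2}(1-\sqrt{2k})^2dk=\frac{\Pi^M}6.$$
Substitution in (5) proves the second bound.

*Symmetric distributions.* Let $Q$ be continuous and strictly increasing on $[0,1]$ with $Q(0)=0$, and extend it as an odd function. Define $F$ by
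$$F^{-1}\Big(\frac{1+g}2\Big)=\frac12+\frac{Q(g)}{2Q(1)},\qquad g\in[-1,1].\tag{8}$$
The objective in (5) is convex in $\lambda$ and symmetric about $1/2$, so we can take $\lambda^*=1/2$. The same holds for $\Pi^M$. With $\Psi(\kappa)=\max_{g\in[0,1]}Q(g)(\kappa-g)$,
$$\frac{\Pi^*}{\Pi^M}=1-p+p\,\frac{\int_0^1\Psi(\kappa)\,d\kappa}{\Psi(1)}.$$

*Sharpness.* If $Q(g)=g^N$ on $[0,1]$, then $\Psi$ is proportional to $\kappa^{N+1}$, and the ratio tends to $1-p$ as $N\to\infty$.

For the regular case, let $Q(g)=g/(1-g)$ on $[0,1-\varepsilon]$ and continue along the tangent line. The density is continuous and positive. The function $(1-g)Q(g)$ is $C^1$ and is concave on each of $[-1,0]$, $[0,1-\varepsilon]$ and $[1-\varepsilon,1]$. It is therefore concave, which means that $\mathcal V$ is nondecreasing. By symmetry, so is $\mathcal C$.

We have $\Psi(1)\ge1-\varepsilon$. Since $Q(g)\le g/(1-g)$ for $g\ge0$, we also have $\Psi(\kappa)\le(1-\sqrt{1-\kappa})^2$, whose integral is $1/6$. Let $\varepsilon\to0$. ∎

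### A.6 Coexistence

*Proof of Proposition 3.3.* *Part 1.* The combined utility satisfies $V\ge u$, with equality $\nu$-almost everywhere. So $\alpha\nu$ with the old outcome is an equilibrium. As in Appendix A.3, almost every agent keeps his contract. Those who move to the marketplace add $(1-\alpha)\int y\,d\nu=0$ to its net sales and $(1-\alpha)\int\tau\,d\nu\ge0$ to its profit.

For the other parts, write $\lambda=\lambda^*$ and $H(\theta)=F(\theta)+(\theta-\lambda)f(\theta)$. For $|z|<p$, a maximizer in (4) lies between $\lambda$ and $F^{-1}(K_{2,p}(z))$, so it is interior. The first-order condition is
$$H(x(z))=K_{2,p}(z).\tag{9}$$

*Part 2.* Let $G$ be the distribution of $x(z)$ for $z$ uniform on $[-p,p]$. Since $H$ is Lipschitz, (9) shows that $G$ has a bounded density. So $\nu=\alpha G\le F$ for small $\alpha>0$.

The tariff $T$ satisfies (7), so the double auction's tariff equals $T$ on $[-p,p]$. Hence $u\le U$ everywhere, with equality $G$-almost everywhere, and $\nu$ is an equilibrium. Searchers receive the contracts they would have received in the marketplace, and these sum to zero in both goods and money. Feasibility and profit are unchanged.

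*Part 3.* Let the interval have endpoints $\underline\theta,\overline\theta$ and mass $\alpha$. The combined mechanism is optimal. Almost every searcher has $\theta=x(y(\theta))$ and $K_{2,p}(y(\theta))=G(\theta)$. By (9) and continuity,
$$\frac{F(\theta)-F(\underline\theta)}\alpha=H(\theta)\quad\text{on }[\underline\theta,\overline\theta].$$
In particular $H(\underline\theta)=0$ and $H(\overline\theta)=1$, which forces $\underline\theta<\lambda<\overline\theta$. Subtracting the equation at $\lambda$ gives
$$(1/\alpha-1)\big(F(\theta)-F(\lambda)\big)=(\theta-\lambda)f(\theta).$$
Dividing by $\theta-\lambda$ and letting $\theta\to\lambda$ yields $\alpha=1/2$. The equation then says that $(F(\theta)-F(\lambda))/(\theta-\lambda)$ has derivative zero on each side of $\lambda$. So $f=f(\lambda)$ on the interval. ∎

### A.7 The Welfare Guarantee

Write $\rho=\rho(p)$ and $r=\rho/p$. If $p\le p_0$, then $r=1$. Otherwise $r=1/B(a)$ and $rA(a)=1/p$. In both cases $1/2\le r\le1$.

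#### A.7.1 An Auxiliary Function

**Lemma A.1.** *There is a nonnegative $C^1$ function $w$ on $[0,r]$ such that*
$$w(g)+h\,w'(g)\ge h(r-g-h)\quad\text{for }0\le h\le r-g,\tag{10}$$
$$w(g)\le(1/p-r)(1-g).\tag{11}$$

*Proof.* For $\phi\in[0,\pi/2]$, set
$$\gamma(\phi)=r\big[1-e^{-\phi}(\cos\phi+\sin\phi)\big],\qquad w(\gamma(\phi))=r^2e^{-2\phi}\sin^2\phi.$$
Since $\gamma'=2re^{-\phi}\sin\phi$, this defines $w$ on $[0,r-\ell]$, where $\ell=re^{-\pi/2}$. There $w'=re^{-\phi}(\cos\phi-\sin\phi)$, which decreases to $-\ell$. On $[r-\ell,r]$, put $w(g)=\ell(r-g)$. Then $w$ is nonnegative, concave and $C^1$.

On the first piece, the left side of (10) minus the right side is $(h-re^{-\phi}\sin\phi)^2$. On the second it is $(\ell-h)(r-g-h)$, which is nonnegative because $h\le r-g\le\ell$.

If $p\le p_0$, concavity gives $w(g)\le e^{-\pi/2}(1-g)\le(1/p-1)(1-g)$. If $p>p_0$, the tangent to $w$ at $\gamma(a)$ has slope $-r(A(a)-1)=-(1/p-r)$ and crosses zero at $rB(a)=1$. This tangent is the right side of (11). So (11) holds, with equality at $\gamma(a)$. ∎

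#### A.7.2 The Lower Bound in Theorem 3.3

Write $\lambda=\lambda^*$. Since $\int q\,dF=0$,
$$W-\rho W^{FB}=\int(\theta-\lambda)\big[q(\theta)-\rho\operatorname{sgn}(\theta-m)\big]dF.$$
I show that the integral over $\theta>\lambda$ is nonnegative. The reflection $(\theta,z)\mapsto(1-\theta,-z)$ preserves (2) and (4), so the same argument covers $\theta<\lambda$.

*Step 1: Types between $\lambda$ and the median.* Let $\theta>\lambda$ and $z<p(2F(\theta)-1)$. Then $K_{2,p}(z)<F(\theta)$, so the objective in (4) is negative at every price $x\ge\theta$. Thus $x(z)<\theta$ for almost every such $z$, and (2) gives $q(\theta)\ge p(2F(\theta)-1)$. If $\lambda<m$, it follows that
$$\int_\lambda^m(\theta-\lambda)(q+\rho)\,dF\ge p\int_\lambda^m(\theta-\lambda)(2F-1+r)\,dF\ge0.$$
The last step is Chebyshev's integral inequality. Both factors increase, the first is nonnegative, and the second has conditional mean $F(\lambda)-\frac12+r\ge0$.

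It remains to treat types above both $\lambda$ and $m$. For $v\ge0$, let
$$\sigma(v)=2\big(1-F(\lambda+v)\big),\qquad g(v)=\max\{1-\sigma(v),0\},$$
with $F=1$ beyond $1$. Twice the remaining integral is
$$I=\int_0^\infty v\,[q(\lambda+v)-\rho]\,dg(v).$$

*Step 2: A bound on the allocation.* Let $\Phi(v)=v\sigma(v)$, let $b$ be its largest maximizer, and let $\hat\Phi$ be its least concave majorant on $[0,\infty)$. The majorant vanishes at $0$, has slopes in $[0,2)$, and is constant beyond $b$. Put $\kappa=1-\hat\Phi'$.

For $|z|<p$, twice the objective in (4) at the price $\lambda+v$ is $\Phi(v)-(1-z/p)v$. So if $x(z)>\lambda$, then $1-z/p$ is a supergradient of $\hat\Phi$ at $x(z)-\lambda$. At any point $v>0$ where $\hat\Phi$ is differentiable, $z<p\kappa(v)$ therefore implies $x(z)<\lambda+v$. For $z>p$, (4) gives $x(z)\le\lambda+b$. By (2), outside a countable set of $v$,
$$q(\lambda+v)\ge p\kappa(v),\qquad\text{and}\qquad q(\lambda+v)=1\ \text{ if }v>b.$$

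Let $c$ be the smallest maximizer of $\Phi(v)-(1-r)v$. Then $c\le b$ and $\hat\Phi(c)=\Phi(c)$. Also $\kappa\le r$ below $c$, and $\kappa\ge r$ above $c$. So the integrand of $I$ is nonnegative above $c$, and we are done if $g(c)=0$.

Suppose $g(c)>0$. Types beyond $b$ then contribute at least $(1-\rho)\Phi(b)\ge(1-\rho)\Phi(c)$. Since $\Phi(c)=c(1-g(c))$,
$$\frac Ip\ge\Big(\frac1p-r\Big)c\,(1-g(c))-\int_0^cv(r-\kappa)\,dg.\tag{12}$$

*Step 3: Ironing.* Put $\hat g(v)=\max\{1-\hat\Phi(v)/v,\,0\}$. This function is nondecreasing and locally Lipschitz on $(0,c]$. It satisfies $\hat g\le g$, with equality wherever $\hat\Phi=\Phi$, including at $c$.

The measure $d\kappa$ is supported on the set where $\hat\Phi=\Phi$. Integration by parts therefore gives
$$\int_0^cv(r-\kappa)\,d(g-\hat g)=-\int_0^c(g-\hat g)(r-\kappa)\,dv\le0.\tag{13}$$

*Step 4: Applying the lemma.* Let $h=v\hat g'\ge0$. Where $\hat g>0$, differentiating $v\hat g=v-\hat\Phi$ gives $\kappa=\hat g+h$. Hence $\hat g\le r$ on $(0,c]$, and $h\le r-\hat g$ almost everywhere. Where $\hat g=0$, we have $h=0$ almost everywhere. In both cases (10) yields
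$$v(r-\kappa)\hat g'\le w(\hat g)+h\,w'(\hat g)=\frac d{dv}\big[v\,w(\hat g(v))\big].$$
Integrating, and using (13) and (11),
$$\int_0^cv(r-\kappa)\,dg\le c\,w(g(c))\le\Big(\frac1p-r\Big)c\,(1-g(c)).$$
By (12), $I\ge0$. ∎

#### A.7.3 Sharpness in Theorem 3.3

Use the symmetric distributions (8), with $\lambda^*=1/2$. By (4), the marginal buyer of layer $z\in(0,1)$ has a rank $g_z$ that maximizes
$$Q(g)\big(\min\{z/p,1\}-g\big).$$
Measuring values from $1/2$, the types above the median realize the fraction
$$\frac{\int_0^1\int_{g_z}^1Q(g)\,dg\,dz}{\int_0^1Q(g)\,dg}\tag{14}$$
of their first-best gains. The same description applies below the median. The estimates that follow hold for every choice of maximizers.

*The case $p\le p_0$.* Take $Q(g)=g\min\{1/(1-g),N\}$. Then $\int_0^1Q\ge\log N-1$. The function $Q(g)(1-g)$ strictly increases up to $1-1/N$. So for $z>p$ we have $g_z\ge1-1/N$ and $\int_{g_z}^1Q\le1$. Thus (14) is at most $p+1/(\log N-1)$, which tends to $p$. Under monopoly, every layer is priced like those with $z>p$, so the same example shows that the monopoly guarantee is zero.

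*The case $p>p_0$.* First consider the limiting profile
$$Q(\gamma(\phi))=e^{2\phi}\ \text{ for }0\le\phi\le a,\qquad Q=e^{2a}\ \text{ on }[\gamma(a),1].$$
On the first piece,
$$g+Q/Q'=r(1-e^{-\phi}\cos\phi),$$
which strictly increases from zero. So for each $z>0$ the maximizer $g_z$ is unique and lies in $(0,\gamma(a)]$.

Rank $\gamma(\phi)$ therefore buys $q=\rho(1-e^{-\phi}\cos\phi)$, and ranks above $\gamma(a)$ buy $q=1$. Hence
$$\frac1p\int_0^1Q\,(q-\rho)\,dg=-r^2\sin^2a+\Big(\frac1p-r\Big)e^{2a}\big(1-\gamma(a)\big)=0,$$
where the last step is equality in (11) at $\gamma(a)$. So (14) equals $\rho$ for this profile.

To obtain admissible distributions, take $Q_N(g)=Q(g)\min\{Ng,1\}+g/N$. These functions are continuous, strictly increasing and zero at $0$. They satisfy $Q_N\le Q+1/N$ everywhere and $Q_N\ge Q$ on $[1/N,1]$. Since $g_z$ is unique and positive, all maximizers for $Q_N$ converge to $g_z$. By bounded convergence, (14) tends to $\rho$. ∎

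### A.8 Entry by a Rival

*Proof of Proposition 4.1.* If the rival enters with trade distribution $K$, then (1) gives
$$0<\int\tau\,dG\le\int(\theta y-U)\,dG\le\int T\,dK,$$
so the mechanism is not stable.

Conversely, suppose $\int T\,dK=2\eta>0$ for some $K\in\mathcal K$. Choose $\alpha\in(0,1)$ smaller than the $F$-mass of every interval of radius $\eta/2$ centered in $[0,1]$. Consider assigning agents to a mass $\alpha K$ of positions $z$, with surplus $\theta z$, and to a mass $1-\alpha$ of a position $*$, with surplus $U(\theta)$.

The spaces are compact and the surplus is continuous. By Kantorovich duality (Villani, 2009, Theorem 5.10), there are an assignment and continuous functions $V$ and $S$ such that $V+S$ is at least the surplus everywhere and equals it almost surely under the assignment. Normalize $S(*)=0$.

Let the rival offer the contracts $(z,S(z))$ for $z$ in the support of $K$. Let $u$ be the resulting utility, and let $\nu$ be the measure of agents not assigned to $*$. Duality says that almost every agent is assigned a favorite option. So the self-selection conditions hold, and the trade distribution is $K$.

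Suppose $S(z)<T(z)-\eta$ for some offered $z$. Then $u-U>\eta$ at a type that attains the maximum defining $T(z)$. Since $u-U$ is 2-Lipschitz, all types within $\eta/2$ of that type strictly prefer the rival. Their mass exceeds $\alpha$, a contradiction.

Therefore $S\ge T-\eta$ on the support of $K$, and the rival earns $\alpha\int S\,dK\ge\alpha\eta>0$. ∎
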